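\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\ZZ}{{\mathcal Z}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Factorial symmetric algebras of small codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $E$ be a finitely generated module over a regular local ring $R$.
Samuel \cite{samuel} showed that the symmetric algebra $S(E)$ is
factorial exactly when every symmetric power of $E$ is reflexive.
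The {\em factorial conjecture} of Herzog, Simis and Vasconcelos
\cite{hsv, vas1, vas2} predicts that this can only happen when
$\pd E\le 1$, so that $S(E)$ is a complete intersection. This paper
does not settle the conjecture in general. It proves it in the following
cases. Write $c(E)$ for the minimal number of generators of $E$ minus its
rank; this is the codimension of $S(E)$ in the polynomial ring on those
generators. The conjecture holds when $c(E)\le 3$, and it holds for any
value of $c(E)$ when the approximation complex of $E$ is acyclic
(corollary \ref{cor:main}). These statements need no assumption on the
dimension or the characteristic of $R$, or on the depth of $S(E)$. If $R$
contains $\Q$ and $S(E)$ is Cohen-Macaulay, the conjecture holds when
$c(E)\le 7$, when $\dim R\le 9$, and when $\pd E\le 4$
(corollary \ref{cor:cm}).

The closest earlier work is in \cite{hsv, vas1, vas2}, where cases of low
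dimension and low projective dimension are treated, some under
additional hypotheses. For instance $\pd E=2$ is excluded there. The
approximation complex, and the plan of studying $S(E)$ through the exterior
powers of the module of relations of $E$, come from those sources. The case
$c(E)\le 2$ follows from the syzygy theorem of Evans and Griffith
\cite{eg}, because the relations form a third syzygy module of rank $c(E)$.
Rank three is the first case in which that theorem says nothing.

The first section proves a freeness criterion for vector bundles on the
punctured spectrum. It rests on Hochster's canonical element theorem, which
is recalled in the appendix. The second section applies the criterion to
projective space and to symmetric algebras. The Cohen-Macaulay case is
treated in the third, by means of a vanishing theorem for exterior powers.

Throughout, $(R,\m,k)$ is a regular local ring of dimension $d$ and $U$ is
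its punctured spectrum. A module and the sheaf that it defines on $U$ share
a name. Two standard facts will be used freely: $H^q(U,R)=0$ for
$0<q<d-1$, and if a finitely generated module $M$ is locally free on $U$,
then $H^q_\m(M)$ has finite length for $q<d$.

%%%%%%%%%%
\section{Reflexive Koszul Complexes}

Let $M$ be a finitely generated reflexive module of rank $c\ge 1$, and set
$Z_i=(\wedge^iM)^{**}$. For $s\in M^*$, the double dual of the Koszul
complex of $s$ is a complex
$$Z(s):\quad 0\to Z_c\to Z_{c-1}\to\cdots\to Z_1=M
\stackrel{s}{\longrightarrow} Z_0=R\to 0.$$
Its formation commutes with flat base change. Since $R$ is factorial, we
can fix an isomorphism $Z_c\cong R$. The wedge product then identifies
$Z_{c-1}$ with $M^*$, as both are reflexive and $M$ is free in codimension
one. In these terms the leftmost differential sends $1$ to $\pm s$. We call
a complex acyclic if its homology vanishes in positive degrees.

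\begin{thm}\label{thm:free}
Let $M$ be a reflexive module of rank $c$ which is locally free on $U$, and
let $s:M\to R$ be a map with image $I\subseteq\m$. If $Z(s)$ is acyclic and
$\depth R/I\ge 2$, then $M$ is free.
\end{thm}

The proof has two steps. We first show that $s$ cannot be a minimal
generator of $M^*$, and we then deform it into one. For other links between
canonical elements and order ideals, see \cite{hochster2, dutta}.

\begin{lemma}\label{lemma:notmin}
Under the hypotheses of the theorem, $d\ge c+2$ and $s\in\m M^*$.
\end{lemma}

\begin{proof}
We may assume that $R$ is complete. Set $Q=R/I$. If $\p\ne\m$ is a prime
containing $I$, then $Z(s)_\p$ is the Koszul complex on $c$ generators of
$I_\p$. It is acyclic, so these generators form a regular sequence. Since
$\m$ is not a minimal prime of $I$, we see that $I$ has height $c$. Thus
$e=\dim Q$ equals $d-c$, and $e\ge\depth Q\ge 2$.

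The complex $Z(s)$ resolves $Q$, so projection onto $Z_c$ defines a
morphism $\eta:Q\to R[c]$ in the derived category of $R$. Regard $s$ as a
map $R\to M^*$. The composite $Z(s)\to Z_c[c]\to Z_{c-1}[c]$ is null
homotopic, and therefore
\begin{equation}\label{eq:seta}
s\circ\eta=0\quad\mbox{in }\Ext^c_R(Q,M^*).
\end{equation}

Let $\omega=\Ext^c_R(Q,R)$. We claim that the map $Q\to\omega$ which sends
$1$ to $\eta$ is an isomorphism. It is one over $U$, by the self duality of
the Koszul complex, so its kernel and cokernel have finite length. The
kernel vanishes because $H^0_\m(Q)=0$. If $y_1,\ldots,y_c$ is a regular
sequence in $I$, then $\omega\cong\Hom_R(Q,R/(y))$, and $R/(y)$ has depth
$e>0$. Hence $H^0_\m(\omega)=0$, and the cokernel injects into
$H^1_\m(Q)=0$. This proves the claim.

It follows that, for any finitely generated $Q$-module $Y$, composition with
$\eta$ gives an isomorphism
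\begin{equation}\label{eq:hom}
\Hom_Q(Y,Q)\cong\Ext^c_R(Y,R).
\end{equation}
Indeed, both sides are left exact in $Y$, since $\Ext^{c-1}_R(-,R)$ vanishes
on $Q$-modules, and the map is bijective for $Y=Q$.

By lemma \ref{lemma:canonical}, there is a finitely generated $Q$-module
$Y$ and a morphism $\theta:k\to Y[e]$ for which the induced map
$k\to H^e_\m(Y)$ is nonzero. By local duality over $R$, every homomorphism
from $H^e_\m(Y)$ to the injective hull $H^d_\m(R)$ of $k$ is induced by an
element of $\Ext^c_R(Y,R)$. So there is such an element $\phi$ with
$$\gamma=\phi\circ\theta\ne 0\quad\mbox{in }\Ext^d_R(k,R).$$
By (\ref{eq:hom}), $\phi$ factors through $\eta$. Then (\ref{eq:seta}) shows
that $s\circ\gamma=0$ in $\Ext^d_R(k,M^*)$. The Koszul resolution of $k$
identifies the functor $\Ext^d_R(k,-)$ with $-\otimes_Rk$. So the map
$k\to M^*/\m M^*$ induced by $s$ is zero.
\end{proof}

\begin{proof}[Proof of theorem]
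Suppose that $M$ is not free. Write $M=M_0\oplus R^a$, where $M_0\ne 0$ has
no free summand. Choose $g\in M_0^*$ outside $\m M_0^*$, and extend it by
zero to $M$. Then $g\notin\m M^*$. Also $g(M)\subseteq\m$, for otherwise $g$
would split off a free summand of $M_0$.

Let $A=R[t]_{(\m,t)}$. The map $s+tg$ defines a complex $Z_t$ with terms
$Z_i\otimes_RA$. Put $Q_t=H_0(Z_t)$. There is an exact sequence of complexes
$$0\to Z_t\stackrel{t}{\longrightarrow}Z_t\to Z(s)\to 0.$$
As $Z(s)$ is acyclic, the long exact sequence and Nakayama's lemma show that
$Z_t$ is acyclic, and that
$$0\to Q_t\stackrel{t}{\longrightarrow}Q_t\to R/I\to 0$$
is exact. Take local cohomology with supports in $\m A$. Since
$\depth R/I\ge2$, multiplication by $t$ is surjective on $H^j_{\m A}(Q_t)$
for $j=0,1$. On the other hand, the resolution $Z_t$ gives
$H^j_{\m A}(Q_t)$ a finite filtration whose factors are subquotients of the
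modules
$$H^{i+j}_\m(Z_i)\otimes_RA,\qquad 0\le i\le c.$$
For $j\le 1$ we have $i+j\le c+1<d$, so these are finitely generated over
$A$. Nakayama's lemma now yields
$$H^0_{\m A}(Q_t)=H^1_{\m A}(Q_t)=0.$$

Let $R'=A_{\m A}$. This is a regular local ring, flat over $R$, with maximal
ideal $\m R'$ and residue field $k(t)$. The module $M'=M\otimes_RR'$ is
reflexive and is locally free on the punctured spectrum of $R'$. The image
of $s+tg$ lies in $\m R'$. By the previous paragraph, the remaining
hypotheses of the theorem also hold for $M'$ and $s+tg$. Hence lemma
\ref{lemma:notmin} shows that $s+tg$ vanishes in
$(M^*/\m M^*)\otimes_kk(t)$. This contradicts $g\notin\m M^*$.
\end{proof}

In low rank the acyclicity hypothesis is automatic.

\begin{lemma}\label{lemma:acyclic}
Let $M$ be a reflexive module of rank $c$ which is locally free on $U$, and
suppose that $s(M)\subseteq\m$ has height $c$. If $c\le 3$, or if $c=4$ and
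$\Ext^1_R(M,R)=0$, then $Z(s)$ is acyclic.
\end{lemma}

\begin{proof}
On $U$, the complex is the Koszul complex of a regular section, so its
higher homology has finite length. By the acyclicity lemma of Peskine and
Szpiro \cite{ps}, it is enough to check that $\depth Z_i\ge i$ for all $i$.
Note that $d\ge c$. The inequality holds for $i\le 2$ since $Z_i$ is
reflexive, and for $i=c$ since $Z_c\cong R$. This leaves $Z_3\cong M^*$ when
$c=4$. If $P$ is a free resolution of $M$ and $\Ext^1_R(M,R)=0$, then
$0\to M^*\to P_0^*\to P_1^*\to P_2^*$ is exact, and so $\depth M^*\ge 3$.
\end{proof}

%%%%%%%%%%
\section{Corollaries of Theorem \ref{thm:free}}

A classical theorem of Gherardelli says that a projectively normal
subcanonical curve in $\PP^3$ is a complete intersection. Such curves are
zero loci of bundles of rank two. Here is a statement of the same kind in
rank three. As usual, $H^q_*$ is the sum of the groups $H^q$ over all twists.

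\begin{cor}
Let $N$ be a vector bundle of rank three on $\PP^n$, $n\ge 4$, over any
field. Let $X$ be the zero scheme of a section $s$, and suppose that $X$ is
nonempty of codimension three. If $H^1_*(I_X)=0$ and $H^1_*(N)=0$, then $N$
is a sum of line bundles, and so $X$ is a complete intersection.
\end{cor}

\begin{proof}
The kernel $K$ of $N^*\to I_X$ is the quotient of
$\wedge^2N^*\cong N\otimes\det N^*$ by a line bundle. Therefore
$H^1_*(K)=0$, and $s$ maps $M=H^0_*(N^*)$ onto the saturated ideal of $X$.
The homogeneous coordinate ring of $X$ has depth at least two, because
$H^1_*(I_X)=0$. Localize at the vertex, and apply lemma \ref{lemma:acyclic}
and the theorem to see that $M$ is free.
\end{proof}

Now let $E$ be a finitely generated $R$-module such that $S=S(E)$ is a
domain. Choose a presentation
$$0\to M\to F\to E\to 0$$
with $F$ free of finite rank. Since $E$ is torsion free, $M$ is reflexive.
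Let $B=S(F)$, a polynomial ring over $R$. The inclusion $M\subseteq F=B_1$
gives a map $s:M\otimes_RB\to B$, and $S=B/J$, where $J$ is its image. The
ideal $J$ is prime and meets $R$ in zero. By passing to the fraction field
of $R$, one sees that its height is the rank of $M$.

The {\em approximation complex} $\ZZ(E)$ of \cite{hsv} is the complex with
terms $(\wedge^iM)^{**}\otimes_RB$ and with differential given by contraction
with $s$. Its homology does not depend on the presentation. In fact, any
presentation is obtained from a minimal one by adding a common summand $R^a$
to $M$ and $F$, and this tensors $\ZZ(E)$ over $R$ with the Koszul resolution
of $R$ over $S(R^a)$.

Let us call $E$ {\em critical} if $S(E)$ is factorial, $\pd E\ge 2$, and
$\pd E_\p\le 1$ for all primes $\p\ne\m$. A counterexample to the conjecture
becomes critical when it is localized at a prime which is minimal among those
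with $\pd E_\p\ge 2$. Localization does not increase $\dim R$, $\pd E$ or
$c(E)$.

\begin{lemma}\label{lemma:critical}
Let $E$ be critical, and let $c=c(E)$. Then $d\ge c+2$, the complex $\ZZ(E)$
is not acyclic, and $c\ge 4$. If $c=4$, then $\Ext^2_R(E,R)\ne 0$.
\end{lemma}

\begin{proof}
Take a minimal presentation. Then $M$ has rank $c$ and is locally free on
$U$, but it is not free. We have $J\subseteq\m B$, so $\m S$ is a nonzero
prime of $S$. If it had height one, it would be generated by a single
element $f$. As $f$ divides a nonzero element of degree zero in the graded
domain $S$, it would lie in $R$. Then $\m=fR$, which is impossible because
$d\ge\pd E\ge 2$. So the normal local ring $S_{\m S}$ has dimension at least
two, and hence depth at least two.

Let $R'=B_{\m B}$. This is a regular local ring of dimension $d$, flat over
$R$, with maximal ideal $\m R'$. We have $S_{\m S}=R'/JR'$, and $JR'$ has
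height $c$. Therefore $d-c\ge 2$. The module $M'=M\otimes_RR'$ is reflexive
and is locally free on the punctured spectrum, but it is not free. The map
$s:M'\to R'$ has image $JR'$, and $Z(s)=\ZZ(E)\otimes_BR'$. By theorem
\ref{thm:free}, $Z(s)$ is not acyclic, so neither is $\ZZ(E)$. The last two
assertions follow from lemma \ref{lemma:acyclic}, together with the
isomorphism $\Ext^1_{R'}(M',R')\cong\Ext^2_R(E,R)\otimes_RR'$.
\end{proof}

\begin{cor}\label{cor:main}
Let $E$ be a finitely generated module over a regular local ring $R$, and
suppose that $S(E)$ is factorial. Then $\pd E\le 1$ in each of the following
cases:
\begin{enumerate}
\item $c(E)\le 3$;
\item $c(E)=4$ and $\Ext^2_R(E,R)=0$;
\item $\ZZ(E)$ is acyclic.
\end{enumerate}
\end{cor}

\begin{proof}
Every localization of $E$ again satisfies one of these conditions, so by
the lemma none of them is critical.
\end{proof}

\begin{remark}
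If $\pd E\le 1$ and $S(E)$ is a domain, then $\ZZ(E)$ is the Koszul complex
of a regular sequence. So the factorial conjecture is equivalent to the
assertion that $\ZZ(E)$ is acyclic whenever $S(E)$ is factorial.
\end{remark}

%%%%%%%%%%
\section{The Cohen-Macaulay Case}

We keep the notation of the previous section, and we take the presentation
to be minimal.

\begin{thm}\label{thm:cm}
Suppose that $R$ contains $\Q$. Let $E$ be a critical module such that
$S(E)$ is Cohen-Macaulay, and let $c=c(E)$. Then
\begin{enumerate}
\item $d-c+3\le\pd E\le c-2$;
\item $c+2\le d\le 2c-6$.
\end{enumerate}
\end{thm}

We will compare two free complexes which represent $\wedge^iM$ on $U$. One
comes from the self dual resolution of $S(E)$, and it forces a range of
cohomology groups to vanish. The other is an exterior power of the
resolution of $M$, and it exhibits a nonzero group.

\begin{lemma}\label{lemma:gap}
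Let $C$ be a complex of finite free $R$-modules, concentrated in
cohomological degrees $a,\ldots,b$.
\begin{enumerate}
\item $\HH^t(U,C)=0$ for $b<t<a+d-1$.
\item If $C^a\ne0$, the differentials have entries in $\m$, and $a+d-1>b$,
then $\HH^{a+d-1}(U,C)\ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t>b$ we have
$$\HH^t(U,C)\cong\HH^{t+1}_\m(C)\cong H^{t+1-d}(C\otimes H^d_\m(R)).$$
This vanishes when $t+1-d<a$. Under the assumptions of (2), it contains the
socle of $C^a\otimes H^d_\m(R)$ when $t+1-d=a$.
\end{proof}

\begin{lemma}\label{lemma:strands}
Let $E$ be as in the theorem. Then $\pd E\le c-2$. For $2\le i\le c-2$,
there is a complex $C_i$ of finite free $R$-modules, concentrated in
homological degrees $2,\ldots,c-2$, whose only homology sheaf on $U$ is
$\wedge^iM$ in degree $i$. Consequently
\begin{equation}\label{eq:band}
H^q(U,\wedge^iM)=0\quad\mbox{for }\ i-1\le q\le d-c+i.
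\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the graded free resolution of $S$ over $B$ which is minimal with
respect to $\m B+B_+$, and write $G_j=\bigoplus_wB(-w)^{\beta_{j,w}}$. As $S$
is Cohen-Macaulay, $G$ has length $c$, and its dual is a minimal resolution
of $\Ext^c_B(S,B)$. This is a graded reflexive module of rank one over the
factorial ring $S$, so it is isomorphic to $S(a)$ for some $a$. Over the
fraction field of $R$, the ideal $J$ is generated by $c$ independent linear
forms, and therefore $a=c$. Thus
$$\beta_{j,w}=\beta_{c-j,\,c-w}.$$
We have $\beta_{0,w}=0$ for $w\ne0$, and $\beta_{1,w}=0$ for $w\ne 1$. Hence
$\beta_{c,w}=0$ for $w\ne c$, and $\beta_{c-1,w}=0$ for $w\ne c-1$.

The degree zero part of $G$ is a minimal free resolution of $R$ over itself,
so $\beta_{j,0}=0$ for $j>0$. The degree one part of $G$ is then a free
resolution of $E$, whose $j$th term has rank $\beta_{j,1}$ for $j>0$. Since
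$c\ge 4$ by lemma \ref{lemma:critical}, this rank is zero for $j\ge c-1$.
Therefore $\pd E\le c-2$.

Let $C_i$ be the degree $i$ part of $G/B_+G$. Its $j$th term has rank
$\beta_{j,i}$, so it lies in the stated range when $2\le i\le c-2$. The
homology of $G/B_+G$ is $\Tor^B(S,R)$. Over $U$, the ideal $J$ has height $c$
and is locally generated by $c$ elements, so the Koszul complex
$\wedge^\bullet M\otimes_RB$ is a locally free resolution of $S$. Its
differentials vanish modulo $B_+$. Hence the restriction of $\Tor^B_j(S,R)$
to $U$ is $\wedge^jM$, placed in degree $j$. This identifies the homology
of $C_i$ on $U$. Finally $H^q(U,\wedge^iM)=\HH^{q-i}(U,C_i)$, and
(\ref{eq:band}) follows from lemma \ref{lemma:gap} with $a=2-c$ and $b=-2$.
\end{proof}

\begin{proof}[Proof of theorem]
Let $P$ be the minimal free resolution of $M$. It has length
$\pi=\pd E-1\ge 1$. The symmetric group acts on the complex $P^{\otimes i}$
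with the usual signs. Let $\Lambda^i$ be the direct summand on which it acts
by the sign character; these are the exterior power complexes studied in
\cite{weyman}. The differentials of $\Lambda^i$ have entries in $\m$, and on
$U$ it is a resolution of $\wedge^iM$. Let $\ell_i$ be the largest
homological degree in which $\Lambda^i$ is nonzero. Then $\ell_1=\pi$.
We have $\ell_i\ge i$, because $\Lambda^i$ contains $S^i(P_1)$ in degree $i$.
We also have $\ell_i\le\ell_{i-1}+\pi$, because $\Lambda^i$ is a summand of
$\Lambda^{i-1}\otimes P$. So the numbers $w_i=\ell_i+i$ satisfy
$$w_1=\pd E\le c-2,\qquad w_i\ge 2i,\qquad w_i-w_{i-1}\le\pd E.$$

Let $i$ be the least index with $w_i\ge c-1$. Then $i\ge 2$, and
$2(i-1)\le w_{i-1}\le c-2$. As $c\ge 4$, it follows that
$i\le c/2\le c-2$. We claim that $w_i\ge d+1$. This is clear if
$\ell_i\ge d-1$. Otherwise lemma \ref{lemma:gap} (2), applied to
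$\Lambda^i$, shows that $H^q(U,\wedge^iM)\ne0$ for $q=d-1-\ell_i$. Here
$$q-i=d-1-w_i\le d-c.$$
So (\ref{eq:band}) forces $q-i\le-2$, which is the claim. Therefore
$$\pd E\ge w_i-w_{i-1}\ge(d+1)-(c-2),$$
and this proves (1).

We know that $d\ge c+2$ by lemma \ref{lemma:critical}, and (1) gives
$d\le 2c-5$. It remains to exclude equality. Suppose that $d=2c-5$. Then (1)
shows that $\pi=c-3$, and so $\depth M=d-\pi=\pi+1$.

The free complex $\Hom_R(C_2,C_2)$ lies in cohomological degrees
$4-c,\ldots,c-4$, and on $U$ it is quasi-isomorphic to $\End(\wedge^2M)$. By
lemma \ref{lemma:gap} (1),
$$H^\pi(U,\End(\wedge^2M))=0.$$
The Lie algebra $\mathfrak{gl}_c$ acts faithfully on $\wedge^2\Q^c$, so it is
a direct summand of $\End(\wedge^2\Q^c)$ as a representation of $GL_c$.
Since $R$ contains $\Q$, the bundle $\End(M)$ is a direct summand of
$\End(\wedge^2M)$ on $U$. Thus $H^\pi(U,\End(M))=0$.

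Now consider the exact sequence
$$\HH^\pi_\m(\Hom_R(P,M))\to\Ext^\pi_R(M,M)\to H^\pi(U,\End(M)).$$
The complex $\Hom_R(P,M)$ lies in nonnegative degrees and its terms have
depth $\pi+1$, so the group on the left vanishes. Hence
$\Ext^\pi_R(M,M)=0$. But $P$ is minimal of length $\pi$, so this module is
nonzero by Nakayama's lemma. This contradiction proves (2).
\end{proof}

\begin{cor}\label{cor:cm}
Let $E$ be a finitely generated module over a regular local ring $R$
containing $\Q$. Suppose that $S(E)$ is factorial and Cohen-Macaulay. If
$c(E)\le 7$, or $\dim R\le 9$, or $\pd E\le 4$, then $\pd E\le 1$.
\end{cor}

\begin{proof}
The hypotheses survive localization, so if the conclusion fails we may assume
that $E$ is critical. Part (2) of the theorem gives $c(E)\ge 8$ and
$d\ge 10$. Part (1) then gives $\pd E\ge d-c(E)+3\ge 5$.
\end{proof}

%%%%%%%%%%
\section{Appendix: The Canonical Element}

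We use the existence of big Cohen-Macaulay modules in the following form.
For any complete noetherian local ring $Q$ of dimension $e$, there is a
$Q$-module $C$, not necessarily finitely generated, and a system of parameters
$x_1,\ldots,x_e$ such that each $x_i$ is a nonzerodivisor on
$C/(x_1,\ldots,x_{i-1})C$ and $C/(x_1,\ldots,x_e)C\ne0$. This is due to
Hochster \cite{hochster1} in equal characteristic and to Andr\'e
\cite{andre} in mixed characteristic. The next lemma and its proof are
Hochster's \cite{hochster2}; we reproduce them in the form used above.

\begin{lemma}\label{lemma:canonical}
Let $(Q,\m,k)$ be a complete noetherian local ring of dimension $e\ge 1$.
Let $Y$ be the $e$th syzygy in a minimal free resolution of $k$ over $Q$,
and let $\theta:k\to Y[e]$ be the morphism given by this resolution. Then the
induced map $k=H^0_\m(k)\to H^e_\m(Y)$ is nonzero.
\end{lemma}

\begin{proof}
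Take $C$ and $x_1,\ldots,x_e$ as above, and put $D_i=C/(x_1,\ldots,x_i)C$.
The exact sequences
$$0\to D_{i-1}\stackrel{x_i}{\longrightarrow}D_{i-1}\to D_i\to 0$$
give morphisms $D_i\to D_{i-1}[1]$. There is a regular sequence of length
$e-i+1$ in $\m$ on $D_{i-1}$, so $H^{e-i}_\m(D_{i-1})=0$. Therefore the maps
$H^{e-i}_\m(D_i)\to H^{e-i+1}_\m(D_{i-1})$ are injective. The module $D_e$ is
nonzero and is killed by a power of $\m$, so it contains a copy of $k$. The
composite $k\to D_e\to C[e]$ then induces an injection $k\to H^e_\m(C)$.
This composite factors through $\theta$, because
$\Hom_Q(Y,C)\to\Ext^e_Q(k,C)$ is surjective. The lemma follows.
\end{proof}

\end{document}
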